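# Fréchet Edit Distance: Faster Algorithms and Hardness in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet edit distance of Fox, Nayyeri, Perry, and Raichel is the least number of vertex deletions and insertions that bring an $n$-vertex curve within Fréchet distance $\delta$ of an $m$-vertex curve. We improve all of their edit distance running times for the strong continuous Fréchet distance. In particular, we decide whether $k$ deletions suffice in $O(kmn)$ time, and give a matching conditional lower bound in high dimensions. Their algorithms for insertions work only in the plane. We show that this is unavoidable unless P = NP: with insertions the problem is NP-hard in every dimension $d\ge 3$. The same holds for minimum vertex curve simplification under the Fréchet distance.

## 1 Introduction

### 1.1 Motivation

One stray vertex can make two otherwise similar curves arbitrarily far apart in the Fréchet distance. Fox, Nayyeri, Perry, and Raichel [7] proposed counting such defects instead. Given curves $\pi$ and $\sigma$ with $m$ and $n$ vertices and a threshold $\delta$, they ask how many vertices must be deleted from or inserted into $\sigma$ to bring it within Fréchet distance $\delta$ of $\pi$.

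For the discrete Fréchet distance their algorithms take quadratic time. For the continuous distance the running times have degree four to seven, and insertions are handled only in $\mathbb R^2$. This leaves two questions. How much time does a budget of $k$ deletions really cost? And can insertions be handled in polynomial time outside the plane?

### 1.2 Our Results

All results concern the strong continuous Fréchet distance. The table gives the asymptotic time to decide whether $k$ edits suffice, and to compute the optimum. Previous bounds are from [7] unless marked.

| Edits | Task | Previous | This paper |
|---|---|---|---|
| Deletions on $\sigma$, $\mathbb R^d$ | decide | $k^2mn$ (also [5]) | $kmn$ |
| | compute | $mn^3$ | $mn^2$ |
| Deletions on both curves, $\mathbb R^d$ | decide | $k^3mn$ [5] | $kmn\log(k+1)$ |
| | compute | $m^3n^3$; $mn(m+n)^3$ [5] | $mn(m+n)\log(m+n)$ |
| Insertions, $\mathbb R^2$ | decide | $nm^3(k^2+m\log^2m)$ | $k^2nm^2\log^3m$ |
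| | compute | $nm^5$ | $nm^4\log^2m$ |
| Insertions and deletions, $\mathbb R^2$ | decide | $knm^3(k^2+m\log^2m)$ | $k^3nm^2\log^3m$ |
| | compute | $(m+n)^3nm^3$ | $n^2m^4\log^2m$ |

Theorem 7 states the planar bounds in a sharper form that is never worse than [7], for any $k$. We complement the algorithms with two hardness results.

1. **Insertions are NP-hard in $\mathbb R^d$ for every $d\ge3$**, with or without deletions, already for $n=2$ (Theorem 11). So the plane is the last dimension with a polynomial time algorithm, unless P = NP. It is also NP-hard to find a curve with the fewest vertices within Fréchet distance $\delta$ of a given curve in $\mathbb R^3$. To our knowledge, the complexity of that problem was open.

2. **The $O(kmn)$ bound is conditionally optimal.** We give a reduction from three-set orthogonal vectors (Theorem 13). An algorithm with running time $(kmn)^{1-\varepsilon}\operatorname{poly}(d)$ would beat exhaustive search for CNF-SAT with unrestricted clause width by an exponential factor. Under a low-dimensional orthogonal vectors hypothesis, no single $\varepsilon>0$ works even for all constant dimensions.

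The NP-hardness is weak, as it comes from Subset Sum. The second result does not cover the plane or deletions on both curves, and we do not claim that the planar running times are optimal.

### 1.3 Related and Improved Upon Prior Work

The deletion algorithms of Fox et al. [7] and of Buchin and Plätz [5] keep a copy of the free space for every possible cost. Ours keeps a single copy. It separates moves that stay on one edge from moves that pass a vertex, an idea from the cubic algorithms for vertex-restricted simplification of Bringmann and Chaudhury [3] and van de Kerkhof et al. [9]. The case $p=\infty$ of Lemma 2 is essentially the cell reachability procedure of [3].

For insertions we follow [7] in calling the planar minimum link algorithm of Guibas, Hershberger, Mitchell, and Snoeyink [8]. Lemma 5 extends the clipping argument of [7] to a monotonicity property, which saves calls.

For simplification with unrestricted vertices in $d\ge3$, Cheng and Huang [6] give an exact algorithm with running time $O(km)^{O(dk)}$, where $k$ is the output size, and an approximation scheme. Subset Sum type reductions are known for minimum link paths among obstacles [10], for simplification with vertices confined to the input curve [9], and for the shortcut Fréchet distance [4]. Like these, ours accumulates a sum along a path, but it must do so with no obstacles and with freely placed vertices. We pin down the path by repeated zigzags, extending a device from the appendix of [7].

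The outer structure of our deletion lower bound, in which each curve waits while the other selects a gadget, is due to Bringmann [2]. A conditional cubic lower bound for simplification in high-dimensional $L_p$ spaces, $p\ne2,\infty$, appears in [3]. Our construction is Euclidean.

## 2 Preliminaries

We mostly use the notation of [7]. A curve $\pi=\langle\pi_1,\dots,\pi_m\rangle$ is also a piecewise linear map on $[1,m]$, with subcurves $\pi[x,y]$. Curves are nonempty and may repeat vertices. Concatenation is written $\circ$, and $B(c,r)$ is a closed ball. Algorithms run on a real RAM with square roots, $k\ge1$, and $d$ is constant unless stated otherwise.

**Fréchet Distance.** A *traversal* of two curves moves continuously and monotonically along both, from start to end, with pauses allowed. The curves *match* if some traversal keeps the two positions within distance $\delta$. This is equivalent to their Fréchet distance being at most $\delta$ [1]. Traversals can be concatenated, and convexity of the norm gives the following.

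**Fact 1.** *If $\|p-q\|\le\delta$ and $\|p'-q'\|\le\delta$, then the possibly degenerate segments $pp'$ and $qq'$ match.*

**Free Space.** For a segment $e$ parameterized by $[0,1]$ and a point $v$, let $F(e,v)=\{\tau:\|e(\tau)-v\|\le\delta\}$. This is a closed interval, computable in $O(d)$ time. If it is nonempty, $v$ is *near* $e$.

**Fréchet Edit Distance.** Let $\mathsf{ed}(\pi,\sigma)$ be the least number of vertex deletions and insertions that make $\sigma$ match $\pi$. Inserted vertices may lie anywhere. We write $\mathsf{Ded}$ when only deletions are allowed and $\mathsf{Ied}$ when only insertions are allowed. These two may be infinite.

To treat variants together, we give deletions a *price* $p\in\{1,\infty\}$, with $\infty\cdot0=0$. When the budget is $k$, every cost above $k$ is replaced by $\infty$.

## 3 Cost Functions on a Segment

Both of our algorithms must handle runs of vertices of one curve that are matched, in order, to a single segment of the other. The following lemma isolates this step.

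**Lemma 2.** *Pairs $(F_1,a_1),(F_2,a_2),\dots$ arrive online, where $F_j\subseteq[0,1]$ is a possibly empty closed interval and $a_j\in\{0,\dots,k,\infty\}$. Put $f_j(\tau)=\infty$ for $\tau\notin F_j$, and otherwise*
$$f_j(\tau)=\min\Big\{a_j,\ \min_{j_0<j,\ \tau_0\le\tau}\big(f_{j_0}(\tau_0)+p(j-j_0-1)\big)\Big\}.$$
*One can report $\min_\tau f_j(\tau)$ after the $j$th pair in amortized time $O(\log(k+1))$ if $p=1$, and $O(1)$ if $p=\infty$.*

*Proof.* We maintain the nonincreasing function
$$g_j(\tau)=\min_{j_0\le j,\ \tau_0\le\tau}\big(f_{j_0}(\tau_0)+p(j-j_0)\big),\qquad g_0=\infty.$$
On $F_j$ we have $f_j=\min\{a_j,g_{j-1}\}$. If $F_j$ is empty, the answer is $\infty$ and $g_j=g_{j-1}+p$. If $F_j=[l,r]$, the answer is $b=\min\{a_j,g_{j-1}(r)\}$, and
$$g_j(\tau)=\begin{cases}g_{j-1}(\tau)+p&\tau<l,\\ \min\{a_j,g_{j-1}(\tau)\}&l\le\tau\le r,\\ \min\{b,g_{j-1}(\tau)+p\}&\tau>r.\end{cases}$$

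Store the function as a list of steps $(\tau,c)$ with increasing positions and decreasing finite values. Its value at a point is the least value of a step at or before that point. There are at most $k+1$ steps.

To update, compute $c=\min\{a_j,g_{j-1}(l)\}$, add $p$ to all steps outside $[l,r]$, and insert $(l,c)$ if $c$ is finite. Then discard the steps that are redundant or exceed $k$. The old steps fall into three parts: before $l$, in $[l,r]$, and after $r$. The discarded steps form a prefix of each part. An update creates at most one step, so discards can be charged to insertions.

For $p=1$, a balanced search tree with lazy range addition supports each operation in $O(\log(k+1))$ time. For $p=\infty$, all steps outside $[l,r]$ are discarded. All work then happens at the two ends of the list, and a doubly linked list suffices. ∎

## 4 Continuous Fréchet Distance

### 4.1 Deletion Only

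Deletions on $\sigma$ have price $1$, and deletions on $\pi$ have price $p\in\{1,\infty\}$. A *shortcut* of $\pi$ is a pair $i<i'$ with $p(i'-i-1)\le k$. A shortcut of $\sigma$ is a pair $j<j'$ with $j'-j-1\le k$.

For a shortcut $(i,i')$, let $H(i,i';j,\tau)$ be the least cost of deletions from $\pi[1,i']$ and $\sigma[1,j]$ such that:

- the first edited curve ends with the edge $\pi_i\pi_{i'}$, and the second ends with $\sigma_j$; and
- the first, cut off at parameter $\tau$ of its last edge, matches the second.

Define $V(j,j';i,\tau)$ symmetrically for a shortcut $(j,j')$ of $\sigma$, and put
$$h(i,j)=\min_{i_0,\tau}H(i_0,i;j,\tau),\qquad v(i,j)=\min_{j_0,\tau}V(j_0,j;i,\tau).$$
Let $c(i,j)$ be the least cost of deletions that make $\pi[1,i]$ and $\sigma[1,j]$ match while keeping $\pi_i$ and $\sigma_j$. The value we want is
$$\min_{i,j}\big(c(i,j)+p(m-i)+(n-j)\big).$$

If $\|\pi_i-\sigma_j\|>\delta$, then $c(i,j)=\infty$. Otherwise
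$$c(i,j)=\min\{h(i,j),\ v(i,j),\ p(i-1)+(j-1)\}.\tag{1}$$
Indeed, either one of the edited curves has a last edge, or both are single vertices. Conversely, a traversal that stops partway along a last edge can be completed by Fact 1.

For $\tau\notin F(\pi_i\pi_{i'},\sigma_j)$ the value of $H$ is infinite. For all other $\tau$ we claim that
$$H(i,i';j,\tau)=\min\begin{cases}\min\{c(i,j),v(i,j)\}+p(i'-i-1),\\[2pt] \displaystyle\min_{j_0<j,\ \tau_0\le\tau}\big(H(i,i';j_0,\tau_0)+(j-j_0-1)\big).\end{cases}\tag{2}$$
Every solution counted on the right extends to one on the left by Fact 1. For the converse, fix an optimal solution and its traversal. If $\sigma_j$ is the only kept vertex of $\sigma$, stopping at $\pi_i$ gives a solution for $c(i,j)$. Otherwise let $\sigma_{j_0}$ be the previous kept vertex, and stop as soon as both $\pi_i$ and $\sigma_{j_0}$ have been reached. If $\pi_i$ is reached last, we have a solution for $v(i,j)$. Otherwise we have one for $H(i,i';j_0,\tau_0)$ with $\tau_0\le\tau$. This proves (2), and the symmetric recurrence holds for $V$.

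For a fixed shortcut, (2) is the recurrence of Lemma 2, with the price of a deletion on the *other* curve. We therefore keep one instance of that lemma per shortcut and process the pairs $(i,j)$ in lexicographic order. At $(i,j)$, every shortcut $(i_0,i)$ receives its $j$th input and every shortcut $(j_0,j)$ receives its $i$th input. These inputs depend only on earlier pairs. The reported minima give $h(i,j)$ and $v(i,j)$, and then (1) gives $c(i,j)$.

If $p=1$, there are $O(kmn)$ updates, each taking amortized time $O(\log(k+1))$. If $p=\infty$, the $O(kn)$ shortcuts of $\sigma$ take $O(m)$ time each, and the $m-1$ shortcuts of $\pi$ take $O(n\log(k+1))$ time each. Setting $k=n$, or $k=m+n$ when both curves are edited, computes the optimum. We have proved the following.

**Theorem 3.** *For curves in $\mathbb R^d$, one can decide whether $\mathsf{Ded}(\pi,\sigma)\le k$ in $O(kmn)$ time and compute $\mathsf{Ded}(\pi,\sigma)$ in $O(mn^2)$ time. With deletions on both curves, the times are $O(kmn\log(k+1))$ and $O(mn(m+n)\log(m+n))$. If $d$ is part of the input, each bound is multiplied by $d$.*

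### 4.2 Insertion, With or Without Deletion

Now the curves lie in $\mathbb R^2$ and only $\sigma$ is edited. Insertions cost $1$ and deletions have price $p$. We may assume $m\ge2$, and we write $e_i=\pi[i,i+1]$.

#### 4.2.1 Minimum Vertex Curves

Let $s$ and $t$ be within distance $\delta$ of the start and the end of a curve $P$, respectively. Let $\mathsf{mv}(s,t,P)$ be the least size of a possibly empty list $\gamma$ such that $s\circ\gamma\circ t$ matches $P$. A dot in place of $s$ or $t$ means that this point is omitted.

We use the following published result. It is Theorem 14 of [8] when both points are omitted, and the other cases are in Section 4.2.1 and Appendix A of the full version of [7].

**Theorem 4** ([7, 8]). *For a planar curve $P$ with $\ell\ge2$ vertices, $\mathsf{mv}(s,t,P)$ can be computed in $O(\ell^2\log^2\ell)$ time, also when $s$, $t$, or both are omitted.*

**Lemma 5.** *Let $i_0\le i_0'<i'\le i$, and let $x,x',y',y$ be parameters on $e_{i_0},e_{i_0'},e_{i'},e_i$, respectively. If $\pi(x),\pi(x')\in B(s,\delta)$ and $\pi(y),\pi(y')\in B(t,\delta)$, then*
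$$\mathsf{mv}(s,t,\pi[x',y'])\le\mathsf{mv}(s,t,\pi[x,y]).$$
*The inequality also holds with $s$ omitted if $x=x'=1$ and $i'\le i$, and with $t$ omitted if $y=y'=m$ and $i_0\le i_0'$.*

*Proof.* Let $\zeta=s\circ\gamma\circ t$ match $\pi[x,y]$. The vertex $\pi_{i'}$ belongs to $\pi[x,y]$, so it is matched to some point $z$ of $\zeta$. Replace the part of $\zeta$ after $z$ by the segment $zt$. This segment matches $\pi[i',y']$ by Fact 1, so the new curve matches $\pi[x,y']$.

If $z$ is on the last edge of $\zeta$, or $\zeta$ is a single point, the curve is unchanged. Otherwise we removed at least one vertex of $\gamma$ and added only $z$. The symmetric operation at $\pi_{i_0'+1}$ replaces $x$ by $x'$. When an endpoint is omitted, only one of the two operations is needed. ∎

Taking $i_0=i_0'$ and $i=i'$ shows that the value depends only on the two edges. So for $i_0<i$, with $s$ near $e_{i_0}$ and $t$ near $e_i$, we may denote it by $\mu(s,i_0;t,i)$. Where defined, it is nonincreasing in $i_0$ and nondecreasing in $i$. We likewise obtain monotone functions $\mu(\cdot\,;t,i)$ for prefixes of $\pi$ and $\mu(s,i_0;\cdot)$ for suffixes. All these values are at most $m$, since one can insert vertices of $\pi$.

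#### 4.2.2 The Algorithm

Let $H(i;j,\tau)$ now be the least cost of edits to $\sigma[1,j]$ that leave $\sigma_j$ as the last vertex and make the result match $\pi[1,i+\tau]$. Put $h(i,j)=\min_\tau H(i;j,\tau)$. For $\sigma_j$ near $e_i$ and $j_0<j$, define
$$b_{j_0,j}(i)=\min_{i_0<i,\ h(i_0,j_0)<\infty}\big(h(i_0,j_0)+\mu(\sigma_{j_0},i_0;\sigma_j,i)\big),$$
$$a(i,j)=\min\Big\{p(j-1)+\mu(\cdot\,;\sigma_j,i),\ \min_{j_0<j}\big(b_{j_0,j}(i)+p(j-j_0-1)\big)\Big\}.$$
Then, for $\tau\in F(e_i,\sigma_j)$,
$$H(i;j,\tau)=\min\Big\{a(i,j),\ \min_{j_0<j,\ \tau_0\le\tau}\big(H(i;j_0,\tau_0)+p(j-j_0-1)\big)\Big\}.\tag{3}$$
To see this, consider the last original vertex kept before $\sigma_j$.

- If there is none, the cost is the first term of $a(i,j)$.
- If it is matched to an edge before $e_i$, the cost is the second term of $a(i,j)$. Its position on that edge is irrelevant by Lemma 5.
- If it is matched to $e_i$, then by Fact 1 no insertion between it and $\sigma_j$ is needed. This gives the last term of (3).

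Considering the last kept vertex overall, the edit distance is
$$\min\Big\{pn+\mathsf{mv}(\cdot,\cdot,\pi),\ \min_{i,j}\big(h(i,j)+p(n-j)+\mu(\sigma_j,i;\cdot)\big)\Big\}.$$

We evaluate (3) in order of increasing $j$, with one instance of Lemma 2 per edge of $\pi$. The running time is dominated by the evaluation of $\mu$. Put $\kappa=\min\{k,m\}$ and $\lambda=\kappa\log(2m/\kappa)$, and note that $\lambda=O(m)$.

**Lemma 6.** *Given $j_0<j$ and all values $h(\cdot,j_0)$, all values $b_{j_0,j}(\cdot)$ can be computed in $O(\kappa\lambda m^2\log^2m)$ time.*

*Proof.* A monotone sequence of length at most $m$ with $O(\kappa)$ distinct values is determined by $O(\lambda)$ probes. Probe both ends, and recursively bisect every range whose ends differ. At depth $\ell$, only $O(\min\{2^\ell,\kappa\})$ ranges are bisected.

The function $h(\cdot,j_0)$ takes $O(\kappa)$ finite values. Fix one, let $i_1<\dots<i_q$ be the edges attaining it, and put $i_{q+1}=m-1$. For a target $i\in(i_r,i_{r+1}]$, the best of these choices for $i_0$ is $i_r$, by Lemma 5.

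Over the targets in this range that $\sigma_j$ is near, $\mu(\sigma_{j_0},i_r;\sigma_j,i)$ is monotone in $i$. After truncation at $k$ it has $O(\kappa)$ distinct values. It is therefore determined by $O(\lambda)$ calls to Theorem 4, on curves with at most $i_{r+1}-i_r+2$ vertices. Since $\sum_r(i_{r+1}-i_r+2)^2=O(m^2)$, the time for one value of $h$ is $O(\lambda m^2\log^2m)$. ∎

The same bisection finds the prefix and suffix values of $\mu$ with $O(\lambda)$ calls for each $j$. We need Lemma 6 only when $p(j-j_0-1)\le k$. This gives $n-1$ pairs if $p=\infty$, and $O(n\min\{k,n\})$ pairs if $p=1$. Finally, a finite edit distance is at most $m+n$, because the inserted vertices can always be replaced by the vertices of $\pi$. We conclude the following.

**Theorem 7.** *For curves in $\mathbb R^2$, let $\kappa=\min\{k,m\}$ and $T=\kappa^2nm^2\log(2m/\kappa)\log^2m$. One can decide whether $\mathsf{Ied}(\pi,\sigma)\le k$ in $O(T)$ time, and whether $\mathsf{ed}(\pi,\sigma)\le k$ in $O(\min\{k,n\}\,T)$ time. The two distances can be computed in $O(nm^4\log^2m)$ and $O(n^2m^4\log^2m)$ time, respectively.*

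## 5 Hardness

### 5.1 Insertion in Three Dimensions

We reduce from Subset Sum. The input consists of positive integers $w_1,\dots,w_r$ with sum $W$ and an integer $0\le S\le W$. The question is whether $\sum_a b_aw_a=S$ for some $b\in\{0,1\}^r$. We first encode this as the problem of visiting segments in order with $r+1$ edges. We then simulate the segments by a curve $\pi$.

**Lines and Parabolas.** To a line $x\mapsto(x,y(x),z(x))$ in $\mathbb R^3$, associate the polynomial
$$\psi(x)=x\,y(x)-z(x).$$
It has degree at most two, and its coefficient of $x^2$ is the slope of $y$. Our segments will prescribe $\psi$ on each edge of the path. Consecutive edges can meet only where their polynomials agree, which leaves two choices for each turn. These choices determine the total change in $y$.

Let $X=7r+5$ and $R=4WX^2$. For $0\le a\le r$, define a *group* of integers and a polynomial by
$$G_a=\{7a+1,\dots,7a+5\},\qquad \varphi_a(x)=\sum_{i=1}^aw_i(x-7i)(x-7i+1).$$
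Put $y^*=S+\sum_aw_a(X-7a)$. For $u\in G_a$, define the segment
$$K_u=\{(u,\ y,\ uy-\varphi_a(u)):y\in I_u\},$$
where $I_1=\{0\}$, $I_X=\{y^*\}$, and $I_u=[0,WX]$ otherwise. Thus $K_1$ and $K_X$ are single points, which we call $s$ and $t$. Every $K_u$ lies in $B(0,R)$.

**Lemma 8.** *If the Subset Sum instance has a solution, then some curve from $s$ to $t$ with $r+1$ edges lies in $B(0,R)$ and visits the segments $K_u$ in order.*

*Proof.* Given a solution $b$, put $\xi_0=1$, $\xi_{r+1}=X$, and $\xi_a=7a-b_a$ for $1\le a\le r$. For $x\in[\xi_a,\xi_{a+1}]$ let
$$y(x)=\sum_{i=1}^aw_i(x-\xi_i),\qquad z(x)=x\,y(x)-\varphi_a(x).$$
The quadratic terms in $z$ cancel, so each piece is a segment. The pieces join, because $y$ is continuous and $\varphi_a(\xi_a)=\varphi_{a-1}(\xi_a)$. We have $0\le y\le WX$ and $|z|\le2WX^2$, so the curve lies in $B(0,R)$. Finally, $y(1)=0$, $y(X)=y^*$, and $G_a\subseteq[\xi_a,\xi_{a+1}]$, so the curve meets $K_u$ at $x=u$. ∎

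We need a converse that tolerates small errors. Each $K_u$ is the intersection of six halfspaces with integer normals, two for each of the conditions $x=u$, $uy-z=\varphi_a(u)$, and $y\in I_u$. A point *$\varepsilon$-visits* $K_u$ if it is within distance $\varepsilon$ of each of these halfspaces.

**Lemma 9.** *There is an absolute integer constant $C$ with the following property for $\varepsilon=R^{-C}$. If a curve with at most $r+1$ edges contains points $q_u$, in order of increasing $u$, that $\varepsilon$-visit the segments $K_u$, then the Subset Sum instance has a solution.*

*Proof.* Write $\alpha\approx\beta$ if $|\alpha-\beta|\le R^{O(1)}\varepsilon$. All hidden exponents below are absolute constants, and we choose $C$ so that all these errors are less than $1/4$. For $u\in G_a$, the point $q_u=(x_u,y_u,z_u)$ has coordinates bounded by $R^{O(1)}$ and satisfies
$$x_u\approx u,\qquad x_uy_u-z_u\approx\varphi_a(u).$$
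By repeating vertices, assume that there are exactly $r+1$ edges. Assign each $q_u$ to an edge containing it, respecting the order.

*Three points of a group determine the polynomial.* Suppose an edge receives three consecutive points of $G_a$. Their $x$-coordinates increase in steps of at least $1/2$. Hence $x$ increases along the edge, and its line has the form $(x,y(x),z(x))$ with coefficients bounded by $R^{O(1)}$. Its polynomial satisfies $\psi(u)\approx\psi(x_u)\approx\varphi_a(u)$ at three consecutive integers in $[1,X]$. By Lagrange interpolation, $\psi\approx\varphi_a$ coefficient by coefficient.

This edge cannot also receive a point $q_v$ of an adjacent group $G_{a'}$. Otherwise $\varphi_a(v)\approx\psi(v)\approx\varphi_{a'}(v)$. But with $i=\max\{a,a'\}$, these two values differ by $w_i(v-7i)(v-7i+1)$, a nonzero integer.

*Each edge receives exactly one group.* A run of five or more consecutive points that is not a single group contains three consecutive points of one group and a point of an adjacent group. So an edge receives at most five points, and it receives five only if they form a group. There are $5(r+1)$ points and $r+1$ edges. Numbering the edges from $0$, edge $a$ therefore receives $G_a$, and its polynomial satisfies $\psi_a\approx\varphi_a$.

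*The turns encode a solution.* Let $\xi_a$ be the $x$-coordinate of the vertex shared by edges $a-1$ and $a$. It lies between $x_{7a-2}$ and $x_{7a+1}$, and $\psi_{a-1}(\xi_a)=\psi_a(\xi_a)$. Consequently
$$w_a(\xi_a-7a)(\xi_a-7a+1)\approx0.$$
One of the two linear factors has absolute value at least $1/2$, so $\xi_a\approx7a-b_a$ for some $b_a\in\{0,1\}$. The slope of $y$ on edge $a$ is $\approx w_1+\dots+w_a$. Summing the changes in $y$ from $q_1$ to $q_X$ gives
$$y^*\approx y_X-y_1\approx\sum_aw_a(X-\xi_a)\approx\sum_aw_a(X-7a)+\sum_ab_aw_a.$$
Thus $S\approx\sum_ab_aw_a$. Both sides are integers, so they are equal. ∎

**From Segments to a Curve.** Set $\delta=3R^2/\varepsilon$. At this scale a ball can stand in for a halfspace.

**Lemma 10.** *For each halfspace $Q$ defining some $K_u$, one can compute in polynomial time a rational point $c$ such that $Q\cap B(0,R)\subseteq B(c,\delta)$ and every point of $B(c,\delta)$ is within distance $\varepsilon$ of $Q$.*

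*Proof.* Write $Q=\{q:\nu\cdot q\ge\theta\}$ with $\|\nu\|=1$. Its boundary meets $K_u$, so $|\theta|\le R$. Take $c=(\delta+\theta-\eta)\nu$ with $\varepsilon/2\le\eta\le\varepsilon$. Since $\nu$ is parallel to an integer vector, approximating one square root lets us choose such a $c$ with $O(\log R)$-bit rational coordinates.

Every $q\in B(c,\delta)$ has $\nu\cdot q\ge\theta-\varepsilon$. For $q\in Q\cap B(0,R)$, the component of $c-q$ along $\nu$ lies in $[0,\delta-\varepsilon/2]$, and the orthogonal component has length at most $R$. Hence $\|c-q\|^2\le(\delta-\varepsilon/2)^2+R^2\le\delta^2$. ∎

Let $c_1,\dots,c_6$ be these points for $K_u$. Call $\langle c_1,\dots,c_6,c_1,\dots,c_6\rangle$ a *round*, and let $P_u$ consist of $r+1$ rounds. With $u$ running through all groups in order, define
$$\pi=\langle s\rangle\circ P_1\circ\langle0\rangle\circ P_2\circ\langle0\rangle\circ\dots\circ\langle0\rangle\circ P_X\circ\langle t\rangle,\qquad\sigma=\langle s,t\rangle.$$
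The curve $\pi$ has $O(r^2)$ vertices.

Suppose Subset Sum has a solution. The curve $\zeta$ of Lemma 8 arises from $\sigma$ by $r$ insertions. Let $\zeta$ wait at its point of $K_u$ while $\pi$ traverses $P_u$ and the two incident edges. All vertices involved are within distance $\delta$ of that point. Let $\zeta$ advance to its next segment while $\pi$ waits at the origin, which is possible since $R\le\delta$. So $\zeta$ matches $\pi$, and $\mathsf{ed}(\pi,\sigma)\le\mathsf{Ied}(\pi,\sigma)\le r$.

Conversely, suppose any curve $\zeta$ with at most $r+2$ vertices matches $\pi$. This is the case if $\mathsf{ed}(\pi,\sigma)\le r$. Fix a traversal, and for each of the at most $r$ interior vertices of $\zeta$ fix one time at which it is visited. In each $P_u$, some round avoids all these times, so it is matched to a single edge of $\zeta$.

Let $q_u$ be a point matched to the first copy of $c_6$ in this round. For each $i<6$, it lies on that edge between points matched to the two copies of $c_i$. By convexity, $q_u$ lies in all six balls $B(c_i,\delta)$, so it $\varepsilon$-visits $K_u$. The points $q_u$ occur in order, and Lemma 9 gives a solution to Subset Sum.

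For $d>3$, use the same instance in $\mathbb R^3\subset\mathbb R^d$. Projecting a matching curve orthogonally to $\mathbb R^3$ keeps it matching. We have proved the following.

**Theorem 11.** *For every fixed $d\ge3$, deciding whether $\mathsf{Ied}(\pi,\sigma)\le k$ and deciding whether $\mathsf{ed}(\pi,\sigma)\le k$ are NP-hard for curves in $\mathbb R^d$, even if $\sigma$ has two vertices. It is also NP-hard to decide whether some curve with at most $k$ vertices is within Fréchet distance $\delta$ of $\pi$, whether or not it must share the endpoints of $\pi$.*

### 5.2 Deletion Only

In the three-set orthogonal vectors problem (3-OV), we are given $A,B,C\subseteq\{0,1\}^D$ with $|A|\le|B|$. We ask for an *orthogonal* triple $(a,b,c)\in A\times B\times C$, meaning that no coordinate equals $1$ in all three vectors. In our reduction, one shortcut selects $a$ and $b$, and the part of $\pi$ it is matched to selects $c$.

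**Linear Tests.** Fix $1\le g\le D$ and split the coordinates into $g$ blocks of length at most $L=\lceil D/g\rceil$. Read block $i$ of a vector $a$ as a binary integer $a_i$. For $a\in A$ and $b\in B$, define vectors in $\mathbb Z^{4g}$ by
$$z(a)=(a_1,a_1^2,\dots,a_g,a_g^2,0,\dots,0),\qquad z(b)=(0,\dots,0,b_1,b_1^2,\dots,b_g,b_g^2).$$
For $c\in C$, take every block $i$ and every pair of bit strings $\alpha,\beta$ such that $\alpha$, $\beta$, and $c_i$ have a common $1$. Form the inequality
$$(a_i-\alpha)^2+(b_i-\beta)^2\ge1.$$
It can be written as $w\cdot(z(a)+z(b))\ge\theta$ with $w$ and $\theta$ integral. These pairs $(w,\theta)$, together with the trivial pair $(0,0)$, are the *tests* of $c$. There are $O(g4^L)$ of them, and $(a,b,c)$ is orthogonal exactly when $(a,b)$ passes them all.

Let $M=2^{O(D)}$ bound all of $\|z(a)\|$, $\|z(b)\|$, $\|w\|$, and $|\theta|+1$. Let $\rho=1/(C_0M^4)$ for a large absolute constant $C_0$, and set $\delta=1$. Represent vectors and tests in $\mathbb R^2\times\mathbb R^{4g}$ by
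$$\hat a=\big(-\tfrac14,\,0,\,2\rho^2z(a)\big),\qquad \hat b=\big(\tfrac14,\,0,\,2\rho^2z(b)\big),$$
$$T_{w,\theta}=\Big(0,\ 1-\tfrac12\rho^2\|w\|^2+\rho^3\big(\theta-\tfrac12\big),\ \rho w\Big).$$

**Lemma 12.** *If $(a,b)$ passes the test $(w,\theta)$, then the midpoint of $\hat a\hat b$ is within distance $1$ of $T_{w,\theta}$. Otherwise no point of $\hat a\hat b$ is.*

*Proof.* Put $z=z(a)+z(b)$ and $\Delta=z(b)-z(a)$. The points of the segment are $(x,0,\rho^2(z+4x\Delta))$ for $|x|\le1/4$. The squared distance from such a point to $T_{w,\theta}$ is
$$1+\rho^3(2\theta-1-2\,w\cdot z)+\big(x^2-8\rho^3x\,w\cdot\Delta\big)+O(\rho^4M^4).$$
If the test is passed, then at $x=0$ this is at most $1-\rho^3+O(\rho^4M^4)<1$. Otherwise $w\cdot z\le\theta-1$, and for every $x$ it is at least $1+\rho^3-16\rho^6(w\cdot\Delta)^2-O(\rho^4M^4)>1$. ∎

**The Curves.** We use five more points, whose last $4g$ coordinates are zero:
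$$p^\pm=(\pm\tfrac12,0),\qquad q^\pm=(\pm\tfrac54,-\tfrac12),\qquad o=(0,\tfrac12).$$
The *gadget* of $c$ consists of $p^-$, the points of all tests of $c$, and $p^+$. Let $\pi$ be the concatenation of all gadgets.

Repeating vectors if necessary, split $B$ into lists $B_1,\dots,B_\ell$ of size $|A|$. Put $k=2|A|$ and
$$\sigma=\langle o\rangle\circ\langle q^-\rangle^{k+1}\circ\hat A\circ\hat B_1\circ\hat A\circ\hat B_2\circ\dots\circ\hat A\circ\hat B_\ell\circ\langle q^+\rangle^{k+1}\circ\langle o\rangle,$$
where exponents denote repetition and hats are applied elementwise. The point $o$ is within distance $1$ of all vertices of $\pi$. The point $p^-$ is within distance $1$ of all vertices of $\sigma$ except $q^+$, and $p^+$ is within distance $1$ of all except $q^-$.

Suppose $(a,b,c)$ is orthogonal, with $b\in B_i$. Take the copy of $\hat a$ in the list just before $\hat B_i$, and delete the fewer than $k$ vertices between it and $\hat b$. Traverse the curves as follows.

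1. $\sigma$ waits at $o$ while $\pi$ advances to the start of the gadget of $c$.
2. $\pi$ waits at $p^-$ while $\sigma$ advances to $\hat a$.
3. Both move linearly, $\pi$ to the first test and $\sigma$ to the midpoint of $\hat a\hat b$. There $\sigma$ waits while $\pi$ runs through the tests. Both then move linearly to $p^+$ and $\hat b$.
4. $\pi$ waits at $p^+$ while $\sigma$ finishes, and then $\pi$ finishes.

By Fact 1 and Lemma 12, the distance never exceeds $1$.

Conversely, suppose at most $k$ deletions make $\sigma$ match $\pi$. Copies of $q^-$ and $q^+$ survive. They are matched to points of $\pi$ with negative and positive first coordinate, respectively. Between two such points, $\pi$ runs through all the tests of some $c$. While doing so it stays within $O(\rho M)$ of the point $T=(0,1,0,\dots,0)$.

Consider the part of the edited curve from $q^-$ to $q^+$, and project it to the first two coordinates. Its vertices project to $q^\pm$ or $(\pm\frac14,0)$, so it lies in the closed lower halfplane. The only point of that halfplane within distance $1$ of $(0,1)$ is the origin. There are only finitely many possible projected vertices and edges, and the only one containing the origin is the edge joining $(\pm\frac14,0)$. All others have distance at least $1+\Omega(1)$ from $T$.

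For large $C_0$, the tests of $c$ are therefore all matched to the interior of a single edge, which joins some $\hat a$ and some $\hat b$. By Lemma 12, $(a,b,c)$ is orthogonal. This proves the following unconditional reduction.

**Theorem 13.** *Given a 3-OV instance and $1\le g\le D$, one can construct curves $\pi,\sigma$ in $\mathbb R^{4g+2}$ with $O(D)$-bit rational coordinates and a budget $k$, where*
$$k=2|A|,\qquad n=O(|B|),\qquad m=O\big(g\,4^{\lceil D/g\rceil}|C|\big),$$
*such that $\mathsf{Ded}(\pi,\sigma)\le k$ if and only if there is an orthogonal triple. The construction takes $(m+n)\operatorname{poly}(D)$ time.*

In the next statement, algorithms run on a word RAM and may spend an additional factor polynomial in the bit length of a coordinate.

**Corollary 14.** *Let $0<\varepsilon\le1/2$.*

*(a) If $\mathsf{Ded}(\pi,\sigma)\le k$ can be decided in $(kmn)^{1-\varepsilon}\operatorname{poly}(d)$ time, then satisfiability of CNF formulas with $N$ variables and $D$ clauses of any width can be decided in $2^{(1-\varepsilon)N}\operatorname{poly}(N,D)$ time.*

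*(b) If it can be decided in $O((kmn)^{1-\varepsilon})$ time in every fixed dimension, then for every constant $\beta$, 3-OV with sets of size $N$ and $D\le\beta\log N$ can be solved in $O(N^{3-\varepsilon})$ time.*

*Proof.* For (a), use the splitting argument of Williams [12]. Divide the variables into three nearly equal parts. Represent each assignment to a part by the indicator vector of the clauses it does not satisfy. Orthogonal triples then correspond to satisfying assignments. Theorem 13 with $g=D$ gives $kmn=O(2^ND)$ and $d=O(D)$.

For (b), take $g=\min\{D,\lceil2\beta/\varepsilon\rceil\}$. The dimension is bounded by a constant, $kmn=O(N^{3+\varepsilon})$, and $(3+\varepsilon)(1-\varepsilon)<3-\varepsilon$. ∎

We do not assume the usual bounded-width form of the Strong Exponential Time Hypothesis, which the recently announced subexponential satisfiability algorithms contradict. Those algorithms are not known to give the conclusion of (a); see [11].
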